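\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CV}{\mathcal V}
\newcommand{\BP}{\mathbb P}
\newcommand{\BD}{\mathbb D}
\newcommand{\Na}{\mathcal N_n^{[1]}}
\newcommand{\Nbal}{\mathcal N_n^{[1],\bullet}}
\newcommand{\tN}{\widetilde{\mathcal N}_n^{[1]}}
\newcommand{\Exc}{\widetilde{\mathcal N}_n^{[1],\mathrm{exc}}}
\newcommand{\Zu}{\mathcal Z(u)}
\newcommand{\Zc}{\mathcal Z(u)^{\mathrm{cent}}}
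\newcommand{\Ob}{\breve O}
\newcommand{\Lb}{\breve\Lambda}
\newcommand{\kb}{\bar k}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\cE}{\overline{\mathcal E}}
\newcommand{\F}{\mathbf F}
\newcommand{\V}{\mathbf V}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\title[The auxiliary Rapoport--Zink space as a blow-up]{The auxiliary almost self-dual Rapoport--Zink space as a blow-up of a special divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Rapoport and Zhang determined the structure of the formal moduli space that links the unitary Rapoport--Zink space of almost self-dual level to a special divisor of valuation one, confirming a conjecture of Kudla and Rapoport. We give a short proof of their theorem. On the special divisor we construct a map from a vector bundle to a line bundle whose zero scheme is the reduced set of center points, and we use it to identify the moduli space with the blow-up of these points. All computations take place at geometric points and their first order deformations.
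\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic fundamental lemma, formulated by W.~Zhang in \cite{Zha}, expresses the derivative of an orbital integral as an intersection number on a product $\CN_n\times\CN_{n+1}$ of unitary Rapoport--Zink spaces of self-dual level. The cycle involved is the graph of an embedding $\CN_n\hookrightarrow\CN_{n+1}$. Arithmetic transfer conjectures ask for identities of the same kind at other levels, cf.~\cite{RSZ}. When $\CN_n$ is replaced by the space $\Na$ of \emph{almost self-dual} level, the embedding is lost, and Li, Rapoport and Zhang \cite{LRZ} work instead with a correspondence
\[
\xymatrix{&\tN\ar[ld]_{\pi_1}\ar[rd]^{\pi_2}&\\ \Na&&\Zu\subset\CN_{n+1}.}
\]
These spaces are attached to an unramified quadratic extension $F/F_0$ of $p$-adic fields, where $p$ is odd and $F_0$ has residue field $\mathbb F_q$. The space $\tN$ parametrizes certain isogenies $Y\times\cE\to X$ with $Y\in\Na$ and $X\in\CN_{n+1}$, where $\cE$ is the canonical lifting of signature $(0,1)$, and $\Zu$ is the special divisor of a vector $u$ of valuation one. The purpose of this paper is to give a short proof of the following theorem, which is \cite[Thm.~1.0.1]{LRZ}. Its detailed form \cite[Thm.~14.6.2]{LRZ} is contained in Theorem~\ref{main} below.

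\begin{theorem}\label{intro}\hfill
\begin{enumerate}
\item The space $\tN$ is a regular formal scheme of dimension $n$.
\item The closed balloon locus $\Nbal\subset\Na$ is a Cartier divisor, and is a disjoint union of copies of $\BP^{n-1}$, one for each self-dual lattice in the split hermitian space of dimension $n$. The map $\pi_1$ is a finite flat covering of degree $q+1$, totally ramified along $\Nbal$ and \'etale over its complement.
\item The map $\pi_2\colon\tN\to\Zu$ is the blow-up of the reduced zero-dimensional subscheme $\Zc$ of center points. Its exceptional divisor is reduced, and $\pi_1$ maps it isomorphically onto $\Nbal$.
\end{enumerate}
\end{theorem}

In \cite{LRZ}, the blow-up in (iii) is taken in some ideal supported on $\Zc$. Here it is the ordinary blow-up, in the reduced ideal. For $n=1$ this blow-up changes nothing, and the theorem says that $\Zu$ is the formal spectrum of the ring of integers in a totally ramified extension of $\breve F$ of degree $q+1$, in agreement with Gross's theory of quasi-canonical liftings \cite{Gro}.

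The statement goes back to a conjecture of Kudla and Rapoport \cite{KR12}, recorded in \cite[Conj.~10.4.1]{LZ}. The only earlier proof known to us is that of \cite[\S\S14--16]{LRZ}. It starts from the Bruhat--Tits stratifications of Vollaard--Wedhorn \cite{VW} and Cho \cite{Cho}, and from Terstiege's theorem \cite{Ter} that $\Zu$ is regular, cf.~also \cite{Zhu}. It then computes liftings along arbitrary square-zero thickenings in coordinates, separately on the balloon stratum, the link stratum and the non-special locus. The exceptional divisor is identified by means of Cohen rings and Zariski's main theorem, and its normal bundle by a reduction to $n=2$.

None of these steps is needed below. They are replaced by one construction. Over $\Zu$, the homomorphism $u\colon\cE\to X$ has an adjoint $u^*\colon X\to\cE$. In the degree $0$ part of the Dieudonn\'e crystal of $X$, the kernel of $u^*$ is a vector bundle $\CK$ of rank $n$, and it comes with a map to a line bundle,
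\[
\kappa\colon\CK\longrightarrow\Lie(X)_0 .
\]
We show that the zero scheme of $\kappa$ is $\Zc$. Hence $\Zu$ is regular at the center points, and its blow-up is the space of hyperplanes in $\CK$ killed by $\kappa$. Over $\tN$, the bundle $\CK$ becomes the degree $0$ part of the crystal of $Y$, and the Hodge filtration of $Y$ is such a hyperplane. The resulting map from $\tN$ to the blow-up is bijective on points and injective on tangent vectors, so a dimension count shows that it is an isomorphism. The assertions about $\pi_1$ then follow quickly.

Besides Dieudonn\'e theory and Grothendieck--Messing theory, we use only the general properties of Rapoport--Zink spaces listed in \S\ref{ss:general}, which are also taken as known in \cite{LRZ}. Some subsidiary arguments are adapted from \cite{LRZ} and are given here in full: the description of the fibers of $\pi_2$ on points (comp.~Lem.~14.7.1 of loc.~cit.), the tangent space of $\Zu$ away from the center points (Lem.~15.1.1), the flatness and degree of $\pi_1$ (Prop.~16.3.1), and the passage to local equations (Thm.~16.6.1). The idea of recognizing a blow-up as a moduli space of subbundles is also not new. De Shalit and Goren \cite{dSG1,dSG2} describe blow-ups of special fibers of unitary Shimura varieties through subbundles of the Hodge bundle killed by Verschiebung, and relate them to parahoric level. For ramified unitary groups, see Kr\"amer \cite{Kra} and He--Luo--Shi \cite{HLS}.

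The paper is organized as follows. In \S\ref{s:space} we define the spaces, state the theorem precisely and describe the geometric points. In \S\ref{s:def} we construct $\kappa$ and compare the Hodge filtrations of $X$ and $Y$. The theorem is proved in \S\ref{s:proof}. The results on orbital integrals in Part~1 of \cite{LRZ} are neither used nor reproved here.

\section{Notations}\label{s:not}

Throughout, $p$ is an odd prime and $n\ge1$. We fix a finite extension $F_0/\mathbb Q_p$ with uniformizer $\varpi$ and residue field $\mathbb F_q$, and its unramified quadratic extension $F$. We write $\breve F$ for the completed maximal unramified extension of $F$, with ring of integers $\Ob$ and residue field $\kb$, and $\delta\in O_F^\times$ for a fixed element of trace zero.

Formal schemes are locally formally of finite type over $\Spf\Ob$. If $\Spf A$ is such a formal scheme, every maximal ideal of $A$ is a $\kb$-point. Thus regularity, flatness and the vanishing of a coherent sheaf can be tested on the complete local rings at $\kb$-points, and \emph{dimension} refers to these rings. A \emph{tangent vector} is a point with values in $\kb[\epsilon]$, where $\epsilon^2=0$ and $\varpi=0$. A proper morphism is unramified at a $\kb$-point if and only if it kills no nonzero tangent vector there. A proper unramified morphism that is injective on $\kb$-points is a closed immersion: it is finite, its nonempty closed fibers are $\Spec\kb$, and Nakayama's lemma applies.

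A \emph{hyperplane} in a vector bundle $\CK$ is a local direct summand of corank one, and $\BP(\CK)$ is the projective bundle of hyperplanes.

\section{The space $\tN$}\label{s:space}

\subsection{Rapoport--Zink spaces}
Let $S$ be a scheme over $\Spf\Ob$. A \emph{hermitian $O_F$-module} of signature $(a,b)$ and type $r$ over $S$ is a strict formal $O_{F_0}$-module $X$ of dimension $a+b$ and relative height $2(a+b)$, together with:
\begin{itemize}
\item an action of $O_F$ extending that of $O_{F_0}$, such that the summands $\Lie(X)_0$ and $\Lie(X)_1$, on which $O_F$ acts through the structure map and through its conjugate, have ranks $a$ and $b$;
\item a polarization $\lambda_X$ whose Rosati involution induces the conjugation of $O_F$, and whose kernel lies in $X[\varpi]$ and has order $q^{2r}$.
\end{itemize}
The Rapoport--Zink space $\CN_m^{[r]}$ parametrizes such $X$ of signature $(1,m-1)$ and type $r$, equipped modulo $\varpi$ with an $O_F$-linear quasi-isogeny, respecting the polarizations, to a fixed isoclinic \emph{framing object} over $\kb$. We put $\CN_m=\CN_m^{[0]}$.

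Let $\bE$ be the hermitian $O_F$-module of signature $(0,1)$ and type $0$ over $\kb$, and $\cE$ its canonical lifting. Let $\mathbb Y$ and $\mathbb X$ be the framing objects of $\Na$ and $\CN_{n+1}$. As in \cite[\S3.5]{LRZ}, we fix an $O_F$-linear isogeny
\[
\alpha=(j,u)\colon\mathbb Y\times\bE\longrightarrow\mathbb X,\qquad\alpha^*\lambda_{\mathbb X}=\lambda_{\mathbb Y}\times\varpi\lambda_{\bE},
\]
and take its source, with the polarization $\alpha^*\lambda_{\mathbb X}$, as the framing object of $\CN_{n+1}^{[2]}$. The locus where a quasi-homomorphism lifts to a homomorphism is closed \cite[Prop.~2.9]{RZ}. We let
\[
\Zu\subset\CN_{n+1},\qquad\tN\subset\Na\times\CN_{n+1},\qquad\CN_{n+1}^{[2,0]}\subset\CN_{n+1}^{[2]}\times\CN_{n+1}
\]
be, respectively, the locus of $X$ such that $u$ lifts to $\cE\to X$, of $(Y,X)$ such that $\alpha$ lifts to $Y\times\cE\to X$, and of $(Y',X)$ such that $\alpha$ lifts to $Y'\to X$. The lifts of $j$ and $u$ are denoted by the same letters. The two projections give $\pi_1\colon\tN\to\Na$ and $\pi_2\colon\tN\to\Zu$. By definition, there is a cartesian square
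\begin{equation}\label{square}
\vcenter{\xymatrix{\tN\ar[r]\ar[d]_{\pi_1}&\CN_{n+1}^{[2,0]}\ar[d]\\ \Na\ar[r]&\CN_{n+1}^{[2]}.}}
\end{equation}
The lower map is $Y\mapsto Y\times\cE$. It is a closed immersion, onto the locus where the projector to $\bE$ lifts and cuts out a factor of signature $(0,1)$.

\subsection{General properties}\label{ss:general}
We use the following standard facts. For the comparison of the relative spaces over a general $F_0$ with those of \cite{RZ}, see \cite{Mih}.
\begin{itemize}
\item[(A)] The spaces $\CN_m^{[r]}$ and $\CN_m^{[2,0]}$ are regular of dimension $m$, with semistable reduction. That is, at each $\kb$-point there is a regular system of parameters $x_1,\dots,x_m$ with $\varpi=x_1\cdots x_s$ for some $s\ge1$. Indeed, their local models are of Drinfeld type, cf.~\cite[Ch.~3]{RZ}, \cite[\S4.4.5]{Go}, and also \cite[\S2]{Mul}.
\item[(B)] The projections of $\CN_{n+1}^{[2,0]}$ to $\CN_{n+1}^{[2]}$ and to $\CN_{n+1}$ are proper. On rigid generic fibers the first is finite \'etale, and its fiber over a geometric point with Tate module $T$ is the set of self-dual $O_F$-lattices between $T$ and $T^\vee$. Both statements come from describing an isogeny by its kernel: the kernels form a closed subscheme of a Hilbert scheme, and in characteristic zero they are \'etale, cf.~\cite[Ch.~5]{RZ}.
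\item[(C)] The locus $\Zu$ is a Cartier divisor on $\CN_{n+1}$ \cite[Prop.~3.5]{KR11}. In particular, it has dimension $n$ at each $\kb$-point.
\end{itemize}

\begin{lemma}\label{dim}
The maps $\pi_1$ and $\pi_2$ are proper, and $\tN$ has dimension at least $n$ at each $\kb$-point.
\end{lemma}

\begin{proof}
Properness follows from (B) and \eqref{square}. By (A), the lower map in \eqref{square} is a closed immersion between regular formal schemes of dimensions $n$ and $n+1$, so it is locally defined by one equation. Hence so is the upper map, whose target has dimension $n+1$. Now apply Krull's principal ideal theorem.
\end{proof}

\subsection{Dieudonn\'e lattices}
We use covariant relative Dieudonn\'e theory. The isocrystal $N$ of $\mathbb X$ is an $\breve F$-vector space with semilinear operators $\F,\V$ such that $\F\V=\V\F=\varpi$, an alternating form $\langle\,,\rangle$, and a grading $N=N_0\oplus N_1$ defined by the action of $O_F$. The operators have degree one, and $N_0,N_1$ are isotropic. The isogeny $\alpha$ gives an orthogonal decomposition
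\[
N=N'\oplus N'',
\]
where $N'$ and $N''$ are the isocrystals of $\mathbb Y$ and $\bE$.

A \emph{Dieudonn\'e lattice} in $N$, $N'$ or $N''$ is a graded $\Ob$-lattice $P$ stable under $\F$ and $\V$. Its \emph{signature} is $(\dim P_0/\V P_1,\ \dim P_1/\V P_0)$, and $P^\vee$ is its dual for $\langle\,,\rangle$ in the same space. The Dieudonn\'e module of $\bE$ is $U=\Ob e_0\oplus\Ob e_1\subset N''$, where $e_i$ has degree $i$ and
\[
\F e_1=\V e_1=e_0,\qquad\F e_0=\V e_0=\varpi e_1,\qquad\langle e_0,e_1\rangle\in\varpi\Ob^\times .
\]
Thus $U^\vee=\varpi^{-1}U$, and $U^+:=\Ob\varpi^{-1}e_0\oplus\Ob e_1$ is a self-dual Dieudonn\'e lattice of signature $(1,0)$. Dieudonn\'e theory translates the moduli problems as follows.
\begin{itemize}
\item $\Zu(\kb)$ is the set of self-dual Dieudonn\'e lattices $M\subset N$ of signature $(1,n)$ with $U\subset M$.
\item $\Na(\kb)$ is the set of Dieudonn\'e lattices $L\subset N'$ of signature $(1,n-1)$ such that $L\subset L^\vee\subset\varpi^{-1}L$ and $L^\vee/L$ has length $2$.
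\item $\tN(\kb)$ is the set of pairs $(L,M)\in\Na(\kb)\times\Zu(\kb)$ with $L\subset M$.
\end{itemize}

Let $\mathbb W\subset N'_0$ be the fixed space of the slope zero operator $\tau=\V^{-1}\F$. With the form $(x,y)=\delta^{-1}\langle x,\V^{-1}y\rangle$, it is the hermitian space of special quasi-homomorphisms $\bE\to\mathbb Y$, which is split of dimension $n$, cf.~\cite[Lem.~3.9]{KR11}. From now on, $\Lambda$ always denotes a self-dual $O_F$-lattice in $\mathbb W$. We put
\[
\Lb=\Lambda\otimes_{O_F}\Ob\subset N_0',\qquad M_\Lambda=\Lb\oplus\V^{-1}\Lb\subset N'.
\]
The $M_\Lambda$ are exactly the self-dual Dieudonn\'e lattices of signature $(0,n)$ in $N'$. Indeed, signature $(0,n)$ means that $\V P_1=P_0$ and $\V P_0=\varpi P_1$, that is, $P_1=\V^{-1}P_0$ and $\tau P_0=P_0$; and a lattice with $\tau P_0=P_0$ is spanned by its $\tau$-invariants.

\subsection{Statement of the theorem}
The following loci are those of \cite[\S14.2 and \S14.5]{LRZ}.

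\begin{definition}
The \emph{center point} attached to $\Lambda$ is $z_\Lambda=M_\Lambda\oplus U^+\in\Zu(\kb)$. We write $\BP_\Lambda=\pi_2^{-1}(z_\Lambda)$ for its scheme-theoretic fiber. The \emph{balloon} attached to $\Lambda$ is the set
\[
\CV(\Lambda)(\kb)=\{L\in\Na(\kb)\mid L_0=\Lb\}.
\]
\end{definition}

Distinct balloons are disjoint, since $\Lb$ determines $\Lambda$. That they are closed is part of the theorem.

\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item The space $\tN$ is a regular formal scheme of dimension $n$.
\item Each balloon is the set of $\kb$-points of a closed subscheme $\CV(\Lambda)\simeq\BP^{n-1}_{\kb}$ of $\Na$, and $\Nbal:=\bigsqcup_\Lambda\CV(\Lambda)$ is a Cartier divisor. The map $\pi_1$ is a finite flat covering of degree $q+1$. It is \'etale over the complement of $\Nbal$, and totally ramified along $\Nbal$, with $\pi_1^*\CV(\Lambda)=(q+1)\BP_\Lambda$.
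\item The center points form a reduced zero-dimensional closed subscheme $\Zc$ of $\Zu$, and $\pi_2$ is its blow-up. In particular, $\pi_2$ is proper, and is an isomorphism over $\Zu\smallsetminus\Zc$.
\item The exceptional locus $\Exc:=\pi_2^{-1}(\Zc)=\bigsqcup_\Lambda\BP_\Lambda$ is a reduced Cartier divisor, and $\pi_1$ induces isomorphisms $\Exc\simeq\Nbal$ and $\BP_\Lambda\simeq\CV(\Lambda)$.
\item The normal bundle of $\BP_\Lambda$ is $\CO(-1)$. The intersection number
\[
\chi\bigl(\tN,\ \CO_{\BP_{\Lambda_1}}\otimes^{\mathbb L}\cdots\otimes^{\mathbb L}\CO_{\BP_{\Lambda_n}}\bigr)
\]
equals $(-1)^{n-1}$ if $\Lambda_1=\dots=\Lambda_n$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

\subsection{The fibers of $\pi_2$ on $\kb$-points}
For $M\in\Zu(\kb)$, put $M'=M\cap N'$ and $M''=M\cap N''$. Since $M$ is self-dual, its projections to $N'$ and $N''$ are $(M')^\vee$ and $(M'')^\vee$. This gives an exact sequence and isomorphisms, compatible with the grading and with $\V$,
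\begin{gather}
0\longrightarrow M'\longrightarrow M\longrightarrow(M'')^\vee\longrightarrow0,\label{seq}\\
(M')^\vee/M'\ \simeq\ M/(M'\oplus M'')\ \simeq\ (M'')^\vee/M''.\label{glue}
\end{gather}

\begin{lemma}\label{points}
For $M\in\Zu(\kb)$, exactly one of the following holds.
\begin{itemize}
\item[(a)] $M''=U^+$, and $M=z_\Lambda$ for some $\Lambda$. The points of $\tN$ above $M$ are the $(L,M)$ with $L\in\CV(\Lambda)(\kb)$, and $L\mapsto\V L_1/\varpi\Lb$ maps them bijectively onto the hyperplanes in $\Lb/\varpi\Lb$.
\item[(b)] $M''=U$. The lattice $M'$ belongs to $\Na(\kb)$ and lies on no balloon, and $(M',M)$ is the only point of $\tN$ above $M$.
\end{itemize}
In both cases $((M'')^\vee)_0=\Ob\varpi^{-1}e_0$, and $L_0=M'_0$ for every point $(L,M)$ above $M$.
\end{lemma}

\begin{proof}
We have $U\subset M''\subset(M'')^\vee\subset\varpi^{-1}U$. If $M''$ contained $\varpi^{-1}e_1$, it would also contain $\V(\varpi^{-1}e_1)=\varpi^{-1}e_0$, and the form would not be integral on it. So $M''$ is $U^+$ or $U$.

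Suppose that $M''=U^+$. By \eqref{glue}, $M=M'\oplus U^+$ with $M'$ self-dual of signature $(0,n)$, so $M=z_\Lambda$ for some $\Lambda$. Let $L\in\Na(\kb)$. If $L_0=\Lb$, then $L_1\subset\V^{-1}\Lb$, so $L\subset M_\Lambda$. Conversely, if $L\subset M_\Lambda$, then $M_\Lambda/L$ has length one. This quotient sits in degree $1$, because $L_1=\V^{-1}\Lb$ would force $L_0\supset\V L_1=\Lb$. Hence $L_0=\Lb$.

Such an $L$ is determined by the sublattice $\V L_1\subset\Lb$ of colength one. Given any sublattice $H\subset\Lb$ of colength one, put $L=\Lb\oplus\V^{-1}H$. Both $\F$ and $\V$ send $L_1$ into $L_0$, and send $L_0$ onto $\varpi\V^{-1}\Lb\subset L_1$. So $L$ is a Dieudonn\'e lattice of signature $(1,n-1)$. Moreover $L\subset M_\Lambda\subset L^\vee$, and $L^\vee/L$ has length one in each degree. Thus $L\in\CV(\Lambda)(\kb)$, which proves (a).

Suppose that $M''=U$. By \eqref{glue}, $(M')^\vee/M'\simeq\varpi^{-1}U/U$ has length $2$ and is killed by $\varpi$. Since $\V$ is injective, signatures add in \eqref{seq}, so $M'$ has signature $(1,n-1)$. Hence $M'\in\Na(\kb)$. Any $L\in\Na(\kb)$ contained in $M'$ equals $M'$, as both have colength $2$ in their duals. Finally, if $M'_0=\Lb$, then $((M')^\vee)_1=\V^{-1}\Lb$, so $\V$ kills the degree $1$ part of $(M')^\vee/M'$. This is impossible, since $\V$ does not kill the degree $1$ part of $\varpi^{-1}U/U$. This proves (b).

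The last assertion is read off from (a) and (b).
\end{proof}

\section{Deformation theory}\label{s:def}

\subsection{The Hodge filtration}\label{ss:GM}
We recall what we need from Grothendieck--Messing theory \cite{Mes}, in its version for strict $O_{F_0}$-modules \cite{ACZ}. A hermitian $O_F$-module $X$ gives rise to exact sequences of vector bundles on the base,
\[
0\longrightarrow\Fil(X)_i\longrightarrow\BD(X)_i\longrightarrow\Lie(X)_i\longrightarrow0,\qquad i=0,1.
\]
They commute with base change and depend $O_{F_0}$-linearly on $O_F$-linear homomorphisms. Over $\kb$, if $X$ has Dieudonn\'e module $M$, then $\BD(X)=M/\varpi M$ and $\Fil(X)=\V M/\varpi M$. In signature $(1,m-1)$, the bundles $\BD(X)_i$ have rank $m$, while $\Fil(X)_0$ is a hyperplane and $\Fil(X)_1$ has rank one. For $\cE$, we have $\Fil(\cE)_0=\BD(\cE)_0$, of rank one. A principal polarization induces a perfect pairing between $\BD(X)_0$ and $\BD(X)_1$, under which $\Fil(X)_0$ and $\Fil(X)_1$ are the annihilators of each other.

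For $X$ over $\kb[\epsilon]$, there is a canonical identification $\BD(X)=\BD(X_{\kb})\otimes_{\kb}\kb[\epsilon]$. It is compatible with homomorphisms and pairings, and is the obvious one for the trivial deformation. We call a submodule \emph{constant} if it comes from a subspace of $\BD(X_{\kb})$. Passing to $\Fil(X)$ embeds the space of first order deformations linearly into the tangent space of the Grassmannian. In particular, a deformation is trivial if and only if $\Fil(X)_0$ and $\Fil(X)_1$ are constant. For $X\in\CN_{n+1}(\kb[\epsilon])$, it suffices by duality that one of them be constant.

\subsection{The special divisor $\Zu$}
Over $\Zu$, consider the adjoint
\[
u^*=\lambda_{\cE}^{-1}\circ u^\vee\circ\lambda_X\colon X\longrightarrow\cE .
\]
On isocrystals, $u^*$ is $\varpi$ times the projection $N\to N''$. By rigidity of quasi-homomorphisms, $u^*u=\varpi$ over $\Zu$ and $u^*j=0$ over $\tN$. At a $\kb$-point $M$, the map $u^*\colon M_0\to\Ob e_0$ is surjective with kernel $M_0'$, by \eqref{seq} and Lemma~\ref{points}. Therefore
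\[
\CK:=\ker\bigl(u^*\colon\BD(X)_0\longrightarrow\BD(\cE)_0\bigr)
\]
is a hyperplane in $\BD(X)_0$ over all of $\Zu$. It has rank $n$, its formation commutes with base change, and its fiber at $M$ is $M'_0/\varpi M'_0$. We define $\kappa$ to be the composite
\[
\kappa\colon\CK\subset\BD(X)_0\longrightarrow\Lie(X)_0 .
\]

\begin{proposition}\label{Z}\hfill
\begin{enumerate}
\item The zero scheme of $\kappa$ is the disjoint union $\Zc$ of the reduced points $z_\Lambda$.
\item The divisor $\Zu$ is regular of dimension $n$, and formally smooth over $\Ob$ outside $\Zc$. At $z_\Lambda$, the $n$ coordinates of $\kappa$ form a regular system of parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $C$ be the zero scheme. A $\kb$-point $M$ lies on $C$ if and only if $M_0'\subset\V M_1$, that is, $M'_0=\V M'_1$. By the signature of $M'$, this holds in case (a) of Lemma~\ref{points} and fails in case (b). So the $\kb$-points of $C$ are the $z_\Lambda$.

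Over $C$, the hyperplane $\CK$ is contained in the hyperplane $\Fil(X)_0$, so the two are equal. This has two consequences. First, $u$ maps $\BD(\cE)_0=\Fil(\cE)_0$ into $\CK$. Hence $u^*u=\varpi$ kills the line bundle $\BD(\cE)_0$, so $\varpi=0$ on $C$. Second, along a tangent vector of $C$, the submodule $\Fil(X)_0=\CK$ is constant, being the kernel of the map induced by a homomorphism. So $C$ has no nonzero tangent vector. Together these show that all complete local rings of $C$ equal $\kb$.

(ii) The local rings of $\Zu$ have dimension $n$ by (C). At $z_\Lambda$, the maximal ideal is generated by the $n$ coordinates of $\kappa$, by (i). At any other point $M$ we have $M''=U$, so $e_0$ is nonzero in $M_0/\varpi M_0$. A tangent vector at $M$ is determined by $\Fil(X)_0$, a hyperplane containing the constant vector $e_0$. The hyperplanes containing $e_0$ form a $\BP^{n-1}$, so the tangent space has dimension at most $n-1$. The complete local ring is thus a quotient of $\Ob[[x_1,\dots,x_{n-1}]]$, and equals it because it has dimension $n$.
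\end{proof}

\subsection{The space $\tN$}
We now compare the two Hodge filtrations by means of $j\colon Y\to X$.

\begin{lemma}\label{Hodge}
The following hold over $\tN$, and after any base change.
\begin{enumerate}
\item The map $j$ induces an isomorphism $\BD(Y)_0\simeq\pi_2^*\CK$.
\item $\Fil(Y)_1=j^{-1}(\Fil(X)_1)$.
\item Outside $\pi_2^{-1}(\Zc)$, we have $\Fil(X)_1=j(\Fil(Y)_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u^*j=0$, the map $j$ sends $\BD(Y)_0$ into $\pi_2^*\CK$. The three assertions will follow if the maps of vector bundles
\[
\BD(Y)_0\to\pi_2^*\CK,\qquad\Lie(Y)_1\to\Lie(X)_1,\qquad\Fil(Y)_1\to\Fil(X)_1
\]
are locally split injective on the loci in question; note that the first and the third are maps between bundles of equal rank. So it suffices to check injectivity at a $\kb$-point $(L,M)$.

By Lemma~\ref{points} we have $L_0=M_0'$, which settles the first map. It also gives $\V M_0\cap N'=\V L_0$, so that $L_1/\V L_0\to M_1/\V M_0$ is injective. If $M$ is not a center point, then $L=M'$ is a direct summand of the $\Ob$-module $M$, so $L/\varpi L\to M/\varpi M$ is injective.
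\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{The morphism $\pi_2$}
Let $\CB\subset\BP(\CK)$ be the closed formal subscheme of hyperplanes killed by $\kappa$. Locally on $\Zu$, write $\kappa=(t_1,\dots,t_n)$. In homogeneous coordinates $\xi_1,\dots,\xi_n$, the space $\CB$ is then defined by
\[
t_a\xi_b=t_b\xi_a,\qquad1\le a,b\le n .
\]
By Proposition~\ref{Z}, the $t_a$ generate the ideal of $\Zc$ and form a regular system of parameters at each of its points. So these are the usual equations of the blow-up of $\Zu$ in $\Zc$, cf.~\cite[Lem.~A.6.1]{Ful}. In particular, $\CB$ is regular of dimension $n$, and its fiber over $z_\Lambda$ is a Cartier divisor isomorphic to $\BP^{n-1}_{\kb}$, with normal bundle $\CO(-1)$.

By Lemma~\ref{Hodge}(i), $j(\Fil(Y)_0)$ is a hyperplane in $\pi_2^*\CK$. It lies in $\Fil(X)_0$, so $\kappa$ kills it. We obtain a morphism over $\Zu$,
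\[
\phi\colon\tN\longrightarrow\CB,\qquad(Y,X)\longmapsto\bigl(X,\ j(\Fil(Y)_0)\bigr).
\]

\begin{proposition}\label{pi2}
The morphism $\phi$ is an isomorphism.
\end{proposition}

\begin{proof}
It is proper because $\pi_2$ is, and it is bijective on $\kb$-points by Lemma~\ref{points}. Let $(Y,X)$ be a tangent vector killed by $\phi$. Then $X$ is the trivial deformation and $j(\Fil(Y)_0)$ is constant. Hence $\Fil(Y)_0$ is constant by Lemma~\ref{Hodge}(i), and $\Fil(Y)_1$ is constant by Lemma~\ref{Hodge}(ii). So $Y$ is trivial as well. It follows that $\phi$ is a closed immersion, cf.~\S\ref{s:not}.

At each $\kb$-point, the complete local ring of $\tN$ is therefore a quotient of that of $\CB$, which is a domain of dimension $n$. The quotient has dimension at least $n$ by Lemma~\ref{dim}, so the two rings are equal.
\end{proof}

\subsection{The morphism $\pi_1$}
We now know that $\tN$ is regular of dimension $n$, and that $\Exc$ is a Cartier divisor with components $\BP_\Lambda\simeq\BP^{n-1}_{\kb}$.

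\begin{proposition}\label{pi1}\hfill
\begin{enumerate}
\item The map $\pi_1$ is finite and flat of degree $q+1$, and \'etale outside $\Exc$.
\item Its restriction to $\Exc$ is an isomorphism onto a Cartier divisor $\Nbal$ of $\Na$. The $\kb$-points of the image $\CV(\Lambda)$ of $\BP_\Lambda$ form the balloon attached to $\Lambda$.
\item We have $\pi_1^*\CV(\Lambda)=(q+1)\BP_\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(Y,X)$ be a tangent vector at a point outside $\Exc$, with $Y$ trivial. By Lemma~\ref{Hodge}(iii), $\Fil(X)_1$ is constant, so $X$ is trivial. Thus $\pi_1$ is unramified outside $\Exc$. By Lemma~\ref{points}, the fiber over a point $L$ of the balloon attached to $\Lambda$ has the single point $(L,z_\Lambda)$, and the other fibers do not meet $\Exc$. So the proper map $\pi_1$ has finite fibers, and is finite. It is flat, because its source and target are regular of the same dimension \cite[Thm.~23.1]{Mat}. In particular it is \'etale outside $\Exc$.

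As $\Na$ is flat over $\Ob$, the degree can be computed on the generic fiber. By \eqref{square} and (B), it is the number of isotropic lines in the nondegenerate hermitian plane $T^\vee/T$ over $\mathbb F_{q^2}$, namely $q+1$.

(ii) By definition $\BP_\Lambda$ is closed in $\Na\times\{z_\Lambda\}$, so $\pi_1$ embeds it into $\Na$. The $\kb$-points of the image are given by Lemma~\ref{points}(a). Since distinct balloons are disjoint, the finite map $\pi_1|_{\Exc}$ is injective on $\kb$-points and unramified, hence a closed immersion. Its image is regular of dimension $n-1$ inside a regular formal scheme of dimension $n$, so it is a Cartier divisor.

(iii) Let $R$ be the complete local ring of $\Na$ at a point of $\CV(\Lambda)$, and $\widetilde R$ that of $\tN$ at the unique point above it. Let $x\in R$ and $t\in\widetilde R$ be equations of $\CV(\Lambda)$ and $\BP_\Lambda$. By (i) and (ii), $\widetilde R$ is free of rank $q+1$ over $R$, and $R/(x)=\widetilde R/(t)$.

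The preimage $\pi_1^{-1}(\CV(\Lambda))$ is finite over $\CV(\Lambda)$, so it is a $\kb$-scheme of finite type, and it has the same $\kb$-points as $\BP_\Lambda$. Hence $x$ divides a power of the prime element $t$, so $x\widetilde R=t^e\widetilde R$ for some $e$. The powers of $t$ filter $\widetilde R/x\widetilde R$ with $e$ graded pieces, each isomorphic to $R/(x)$. Comparing ranks over $R/(x)$ gives $e=q+1$.
\end{proof}

\subsection{The self-intersection number and the end of the proof}
Parts (i) and (iii) of Theorem~\ref{main} follow from Propositions~\ref{Z} and~\ref{pi2}. Parts (ii) and (iv) follow from these and Proposition~\ref{pi1}.

For part (v), the normal bundle is that of the exceptional divisor of the blow-up $\CB$, namely $\CO(-1)$. Distinct $\BP_\Lambda$ are disjoint, which gives the vanishing. The derived restriction of $\CO_{\BP_\Lambda}$ to $\BP_\Lambda$ has class $1-[\CO(1)]=-[\CO_H(1)]$ in the Grothendieck group, where $H\subset\BP^{n-1}$ is a hyperplane. Since $n-1$ general hyperplanes meet transversally in one point, the $n$-fold self-intersection number is
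\[
\chi\bigl(\BP^{n-1},(1-[\CO(1)])^{n-1}\bigr)=(-1)^{n-1}.
\]
This proves Theorem~\ref{main}, and with it Theorem~\ref{intro}.\qed

\subsection{The special fiber of $\tN$}
We finish with the local equations, which give the case $r=1$ of \cite[Conj.~3.5.1]{LRZ}.

\begin{corollary}
At each $\kb$-point of $\tN$ there is a regular system of parameters $t,x_2,\dots,x_n$ such that $\varpi=t^ex_2\cdots x_s$ for some $1\le s\le n$. Here $e=q+1$ on $\Exc$, and $e=1$ elsewhere.
\end{corollary}

\begin{proof}
By (A), we can write $\varpi=x_1\cdots x_s$ in a regular system of parameters $x_1,\dots,x_n$ at the image point in $\Na$. Outside $\Exc$ the map $\pi_1$ is \'etale, and we take $t=x_1$. On $\Exc$ we use the notation of the proof of Proposition~\ref{pi1}(iii). The prime $x$ divides $\varpi$, so we may assume that $x=x_1$. Then $t,x_2,\dots,x_n$ is a regular system of parameters of $\widetilde R$, because $\widetilde R/(t)=R/(x_1)$. Finally, $x_1$ is $t^{q+1}$ times a unit. By Hensel's lemma this unit is a $(q+1)$-th power, so it can be absorbed into $t$.
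\end{proof}

\begin{thebibliography}{dSG2}

\bibitem[ACZ]{ACZ} T.~Ahsendorf, C.~Cheng and Th.~Zink, \emph{$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules}, J. Algebra \textbf{457} (2016), 129--193.

\bibitem[Cho]{Cho} S.~Cho, \emph{The basic locus of the unitary Shimura variety with parahoric level structure, and special cycles}, arXiv:1807.09997.

\bibitem[dSG1]{dSG1} E.~de Shalit and E.~Z.~Goren, \emph{On the bad reduction of certain $U(2,1)$ Shimura varieties}, arXiv:1703.05720.

\bibitem[dSG2]{dSG2} E.~de Shalit and E.~Z.~Goren, \emph{Foliations on unitary Shimura varieties in positive characteristic}, arXiv:1707.08102.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[G\"o]{Go} U.~G\"ortz, \emph{On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. \textbf{321} (2001), 689--727.

\bibitem[Gro]{Gro} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

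\bibitem[HLS]{HLS} Q.~He, Y.~Luo and Y.~Shi, \emph{Regular models of ramified unitary Shimura varieties at maximal parahoric level}, arXiv:2410.04500.

\bibitem[Kr\"a]{Kra} N.~Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 67--80.

\bibitem[KR1]{KR11} S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}, Invent. Math. \textbf{184} (2011), 629--682.

\bibitem[KR2]{KR12} S.~Kudla and M.~Rapoport, unpublished manuscript, 2012, as cited in \cite{LRZ}.

\bibitem[LRZ]{LRZ} C.~Li, M.~Rapoport and W.~Zhang, \emph{Quasi-canonical AFL and arithmetic transfer conjectures at parahoric levels}, arXiv:2404.02214.

\bibitem[LZ]{LZ} C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

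\bibitem[Mes]{Mes} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem[Mih]{Mih} A.~Mihatsch, \emph{Relative unitary RZ-spaces and the arithmetic fundamental lemma}, J. Inst. Math. Jussieu \textbf{21} (2022), 241--301.

\bibitem[Mul]{Mul} J.~Muller, \emph{EKOR and BT stratifications for basic unramified $\mathrm{GU}(1,n-1)$ Rapoport--Zink spaces}, arXiv:2606.31940.

\bibitem[RSZ]{RSZ} M.~Rapoport, B.~Smithling and W.~Zhang, \emph{Regular formal moduli spaces and arithmetic transfer conjectures}, Math. Ann. \textbf{370} (2018), 1079--1175.

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton University Press, 1996.

\bibitem[Ter]{Ter} U.~Terstiege, \emph{On the regularity of special difference divisors}, arXiv:1209.1286.

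\bibitem[VW]{VW} I.~Vollaard and T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011), 591--627.

\bibitem[Zha]{Zha} W.~Zhang, \emph{On arithmetic fundamental lemmas}, Invent. Math. \textbf{188} (2012), 197--252.

\bibitem[Zhu]{Zhu} B.~Zhu, \emph{The regularity of difference divisors}, arXiv:2307.05239.

\end{thebibliography}

\end{document}
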